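\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\M{\mathcal{M}}
\newcommand\genN{\mathcal{G}_N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short derivation of the nodal statistics of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Band and Berkolaiko proved that the nodal surplus of a metric graph with rationally independent edge lengths has a limiting distribution, that this distribution is symmetric, and that it is binomial when the cycles of the graph are disjoint. We give a short, self-contained proof of these statements. It rests on an explicit quadratic form on the cycle space, whose nullity decides whether an eigenvalue is simple and whose index is the nodal surplus. No magnetic operators, scattering matrices or genericity theorems are needed.
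\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of an interval has $n-1$ zeros. On a metric graph with $\beta$ independent cycles it may have up to $\beta$ more. The statistical study of this excess, the \emph{nodal surplus}, goes back to Gnutzmann, Smilansky and Weber \cite{GSW}. Alon, Band and Berkolaiko \cite{ABB} showed that the surplus has a limiting distribution, symmetric about $\beta/2$, and identified it as binomial for graphs with disjoint cycles; see also the thesis \cite{Alon}.

Their proof, building on \cite{Band}, reaches the surplus through the nodal--magnetic theorem \cite{BWey}, as the index of the magnetic Hessian of a secular determinant. This Hessian is not explicit, and much of the work goes into understanding it. The determinant is factored by means of scattering matrices of subgraphs and edges of length zero. From the factorization one deduces that the Hessian is block diagonal, and then which variables determine each block. Alon and Goresky \cite{AG} later proved a binomial law for random signings of a discrete graph, also by magnetic perturbation.

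In this paper the Hessian is replaced by the form
\begin{equation}\label{eq:intro}
  j\longmapsto \sum_{e=vw}\frac{\sin (kl_e)}{f(v)f(w)}\,j_e^2
\end{equation}
on the cycle space, where $f$ is the eigenfunction and $k^2$ its eigenvalue. Its block structure, and the way its blocks change sign under reflections, can be read off the formula. The same form detects multiple eigenvalues. This lets us write down one generic eigenfunction by hand, which is all that we need in place of the genericity theorem of \cite{BL}.

Several of the ingredients are known, although we prove them here. For matrices, the linear algebra behind \eqref{eq:intro} is the first half of Colin de Verdi\`ere's proof \cite{CdV13} of the nodal--magnetic theorem, itself inspired by Fiedler \cite{Fie}. Its formulation on the cycle space is due to Bronski, DeVille and Ferguson \cite{BDF} and to Berkolaiko, Bronski and Goresky \cite{BBG}. The last paper is the closest to ours: it observes that the discrete form is diagonal for disjoint cycles, and offers this as the intuition behind the binomial law. Averaging over a hypersurface of a torus is the method of Barra and Gaspard \cite{BG}, developed in \cite{BWin,CdV15}. The two symmetries that we use were found in \cite{ABB}. Our contribution is to carry the cycle form over to metric graphs and to show that it makes the rest of the machinery unnecessary.

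\section{Definitions and Main Results}

Let $\Gamma$ be a finite connected metric graph with $V$ vertices, $E\geq1$ edges and edge lengths $l=(l_e)$. Loops and multiple edges are allowed, and the edges are oriented arbitrarily. We consider the operator $-d^2/dt^2$ with \emph{Neumann conditions}: at each vertex the function is continuous and its derivatives into the incident edges add up to zero. At a leaf (a vertex of degree one) the \emph{Dirichlet condition} $f=0$ may be imposed instead. Following \cite{ABB}, we call $\Gamma$ a \emph{nontrivial standard graph} if it is not a circle or a polygon. Its first Betti number is $\beta=E-V+1$.

\subsection{The nodal surplus}

Let $k_1^2\leq k_2^2\leq\cdots$, with $k_n\geq0$, be the eigenvalues, and let $f_n$ be corresponding real eigenfunctions. The index $n$ is \emph{generic} if $k_n^2$ is simple and $f_n$ is nonzero at every Neumann vertex. For such $n$, let $\phi_n$ be the number of zeros of $f_n$ in the interiors of the edges. The \emph{nodal surplus} is
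\[
  \sigma_n=\phi_n-(n-1).
\]
We write $\genN$ for the set of generic indices $n\leq N$.

\subsection{Main results}

The following are Theorems 2.1 and 2.3 of \cite{ABB}.

\begin{theorem}\label{thm:exist}
Let $\Gamma$ be a nontrivial standard graph whose edge lengths are linearly independent over $\mathbb{Q}$. Then the limits
\[
  p_s=\lim_{N\to\infty}\frac{|\{n\in\genN:\sigma_n=s\}|}{|\genN|},
  \qquad 0\leq s\leq\beta,
\]
exist, add up to $1$, and satisfy $p_s=p_{\beta-s}$. Consequently
\[
  \beta=\lim_{N\to\infty}\frac{2}{|\genN|}\sum_{n\in\genN}\sigma_n .
\]
\end{theorem}

We say that $\Gamma$ has \emph{disjoint cycles} if its cycle space has a basis of simple cycles $C_1,\dots,C_\beta$, no two of which share a vertex.

\begin{theorem}\label{thm:binom}
If in addition $\Gamma$ has disjoint cycles, then $p_s=2^{-\beta}\binom{\beta}{s}$ for $0\leq s\leq\beta$.
\end{theorem}

Apart from calculus, linear algebra and the variational description of eigenvalues, the proofs use two textbook facts. We write $\T^E=(\R/2\pi\Z)^E$.
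\begin{itemize}
\item[(A)] \emph{Equidistribution} \cite{Weyl}. If the entries of $l$ are rationally independent, then $\{kl:k>0\}$ is dense in $\T^E$, and for every bounded, almost everywhere continuous function $h$,
\[
  \lim_{K\to\infty}\frac1K\int_0^Kh(kl)\,dk=(2\pi)^{-E}\int_{\T^E}h(x)\,dx .
\]
\item[(B)] \emph{Semialgebraic sets} \cite[Sections 2.2, 2.8, 2.9]{BCR}. A set $X\subset\R^m$ defined by a first-order formula in polynomial equations and inequalities is semialgebraic. For such a set, $\overline X\setminus X$ is a finite union of smooth manifolds of dimension less than $\dim X$.
\end{itemize}

Section~\ref{sec:dist} derives the formula for the surplus and proves Theorem~\ref{thm:exist}. Section~\ref{sec:disjoint} proves Theorem~\ref{thm:binom}. Appendix~\ref{sec:example}, which is not needed for either proof, uses the formula to confirm a numerical observation left unexplained in \cite{ABB}.

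\section{Existence and symmetry of the distribution}\label{sec:dist}

\subsection{Solutions on the torus}

A \emph{solution at} $x\in\T^E$ is a tuple $f=(f_e)$ of real linear combinations of $\cos t$ and $\sin t$ that satisfies the vertex conditions when the ends of each edge $e$ are placed at $t=0$ and $t=x_e$. If $x$ is represented by positive numbers, the solutions form the eigenspace of the eigenvalue $1$ for the graph with lengths $x$.

Call a nonzero solution \emph{admissible} if it is nonzero at every Neumann vertex. Its \emph{amplitudes} $A_e=(f_e^2+f_e'^2)^{1/2}$ are then positive constants. Put
\[
  \Sigma=\{x\in\T^E:\text{ the solutions at $x$ are the multiples of one admissible solution}\}.
\]
Rescaling the edges by $k>0$ shows that $kl\in\Sigma$ if and only if $k=k_n$ for a generic $n$.

\subsection{Reduction to a matrix}\label{sec:matrix}

The index $\M[q]$ of a quadratic form $q$ is the largest dimension of a subspace on which $q$ is negative definite. Give the graph positive lengths $x$ and consider $q(\psi)=\int(\psi'^2-\psi^2)$ on the continuous, edgewise $H^1$ functions that vanish at the Dirichlet vertices. The index of $q$ is the number of eigenvalues below $1$, and its null space consists of the solutions at $x$.

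Divide every edge into at least two \emph{pieces} $I$, of lengths $y_I<\pi$. Call the division points and the Neumann vertices \emph{nodes}. A function $u$ on the nodes, taken to be $0$ at the Dirichlet vertices, has a unique continuous extension $\hat u$ with $\hat u''=-\hat u$ on each piece. Integration by parts gives
\begin{equation}\label{eq:Q}
  Q(u):=q(\hat u)=\sum_{I=vw}\frac{(u_v^2+u_w^2)\cos y_I-2u_vu_w}{\sin y_I}.
\end{equation}
It also shows that $\hat u$ is $q$-orthogonal to the functions that vanish at all nodes. On those functions $q$ is positive definite, because $y_I<\pi$. Hence $\M[Q]=\M[q]$, and $u\mapsto\hat u$ identifies the null space of $Q$ with the solutions at $x$.

\subsection{The surplus as an index on the cycle space}

A \emph{flow} is a vector $j\in\R^E$ whose inflow equals its outflow at every vertex. The flows form the cycle space $Z$, of dimension $\beta$. An edge is a \emph{bridge} (its removal disconnects $\Gamma$) if and only if every flow vanishes on it. For an admissible solution $f$ at $x$, define the \emph{cycle form}
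\begin{equation}\label{eq:R}
  R(j)=\sum_{e\text{ not a bridge}}r_ej_e^2,
  \qquad r_e=\frac{\sin x_e}{f_e(0)f_e(x_e)},\qquad j\in Z .
\end{equation}
Rescaling $f$ multiplies $R$ by a positive number.

\begin{lemma}\label{lem:index}
Let $f$ be an admissible solution at $x$. Then $x\in\Sigma$ if and only if $R$ is nondegenerate. If $x=k_nl$ with $n$ generic and $k_n>0$, then $\sigma_n=\M[R]$.
\end{lemma}

\begin{proof}
Represent $x$ by positive lengths, namely by $k_nl$ for the second claim. Divide the edges as above, at points where $f\neq0$. Write $u=fg$ on the nodes. Since $f$ is a null vector of $Q$, the associated bilinear form satisfies $Q(f,fg^2)=0$. Subtracting this from \eqref{eq:Q} gives
\begin{equation}\label{eq:ground}
  Q(fg)=\sum_{I=vw}\frac{(g_w-g_v)^2}{r_I},\qquad r_I=\frac{\sin y_I}{f(v)f(w)} .
\end{equation}
Here the pieces that end at a Dirichlet vertex have dropped out. They have no zeros of $f$ in their interiors, and we discard them. The remaining pieces form a connected graph on the nodes. Each has length less than $\pi$, so it contains one zero if $r_I<0$ and none if $r_I>0$. Thus the diagonal form
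\[
  P(j)=\sum_Ir_Ij_I^2
\]
is nondegenerate, and its index is the number of zeros of $f$ inside the edges.

Let $Y$ be the space of vectors $j(g)$ with entries $j(g)_I=(g_w-g_v)/r_I$. The map $fg\mapsto j(g)$ has kernel $\R f$, and $Q(fg)=P(j(g))$ by \eqref{eq:ground}. So $P|_Y$ has the same index as $Q$, and its nullity is one less.

Since $P(j(g),j)=\sum_I(g_w-g_v)j_I$, the $P$-orthogonal complement of $Y$ consists of the flows on the pieces. These are constant along each edge of $\Gamma$, so the complement is $Z$. If $f_e(t)=A_e\cos(t-\theta)$ and $I=[t_1,t_2]\subset e$, then
\[
  r_I=A_e^{-2}\big(\tan(t_2-\theta)-\tan(t_1-\theta)\big).
\]
For an edge that is not a bridge, these numbers telescope to $r_e$. Therefore $P|_Z=R$.

As $P$ is nondegenerate, $Y$ and $Z$ are each other's orthogonal complements. So $Y\cap Z$ is the null space of both $P|_Y$ and $R$. Hence $R$ is nondegenerate exactly when $Q$ has nullity one, which is the first claim. In that case $P=P|_Y\oplus R$, and taking indices gives $\phi_n=(n-1)+\M[R]$.
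\end{proof}

\subsection{The set $\Sigma$ is a nonempty hypersurface}

The normal vector in the next lemma is well known \cite{CdV15}.

\begin{lemma}\label{lem:smooth}
Near each of its points, $\Sigma$ is a smooth hypersurface with normal vector $(A_e^2)_e$, along which the admissible solution can be chosen smoothly.
\end{lemma}

\begin{proof}
Fix a point of $\Sigma$ and divide the edges as in the last proof. Vary $x$ by varying the length of one piece in each edge. The simple eigenvalue $0$ of the matrix of $Q$ continues to a smooth simple eigenvalue $\lambda(x)$, with a smooth unit eigenvector $u(x)$. The entries of $u$ and the other eigenvalues remain nonzero nearby. By Section~\ref{sec:matrix}, $\Sigma$ is therefore locally the set $\{\lambda=0\}$, and the solution there is $\hat u$. If $I=vw$ is the varying piece of $e$, then on $\Sigma$
\begin{equation}\label{eq:deriv}
  \frac{\partial\lambda}{\partial x_e}=\frac{\partial Q}{\partial y_I}(u)
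  =-u_v^2-\left(\frac{u_w-u_v\cos y_I}{\sin y_I}\right)^2=-A_e^2<0,
\end{equation}
because the expression in parentheses is the derivative of $\hat u$ at $v$ along $I$.
\end{proof}

\begin{lemma}\label{lem:nonempty}
If $\Gamma$ is a nontrivial standard graph, then $\Sigma\neq\emptyset$.
\end{lemma}

\begin{proof}
If $\Gamma$ is a single interval, every index is generic. Otherwise, delete the leaves with their pendant edges and take a spanning tree $\mathcal T$ of what remains. The edges of $\Gamma$ outside $\mathcal T$ are the pendant edges and $\beta$ others, which we call chords. There are at least two such edges in all, since a tree has at least two leaves and a leafless graph with $\beta=1$ is a circle or a polygon. So we can assign to them nonzero numbers $\tau_e$ with sum zero.

We construct a solution equal to $1$ at every vertex of $\mathcal T$.
\begin{itemize}
\item On a chord, take $f_e=\cos t+\frac12\tau_e\sin t$ and $x_e=2\arctan(\tau_e/2)$. At both ends the value is $1$ and the derivative into the edge is $\tau_e/2$.
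\item On a pendant edge, oriented towards its leaf, take $f_e=\cos t+\tau_e\sin t$. Let $x_e$ be a zero of $f_e$ or of $f_e'$, as the condition at the leaf requires.
\item On an edge of $\mathcal T$, take $x_e=0$ and $f_e=\cos t+c_e\sin t$. The derivatives into the edge at its two ends are $c_e$ and $-c_e$.
\end{itemize}
Since $\mathcal T$ is a tree and $\sum\tau_e=0$, the $c_e$ can be chosen so that the derivatives add up to zero at each vertex of $\mathcal T$. The resulting solution is admissible, and its cycle form is $\sum_{\text{chords}}(\sin x_e)j_e^2$. The coefficients are nonzero and the values on the chords are coordinates on $Z$. Hence $x\in\Sigma$ by Lemma~\ref{lem:index}.
\end{proof}

\subsection{Counting eigenvalues}

Let $d\omega$ be the surface element of $\Sigma$, and let $\nu$ be the unit normal with positive entries given by Lemma~\ref{lem:smooth}. Since $l\cdot\nu>0$, the direction $l$ is transversal to $\Sigma$. The \emph{Barra--Gaspard measure} is $d\mu=(l\cdot\nu)\,d\omega$.

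\begin{lemma}\label{lem:count}
Let $l$ be rationally independent and let $S$ be a union of connected components of $\Sigma$. Then $\mu(S)<\infty$ and
\[
  \lim_{K\to\infty}\frac1K\,\big|\{k\in(0,K]:kl\in S\}\big|=(2\pi)^{-E}\mu(S).
\]
\end{lemma}

\begin{proof}
Let $h(x)$ be the number of $t\in(0,1)$ with $x+tl\in S$. It counts the preimages of $x$ under the map $(z,t)\mapsto z-tl$ from $S\times(0,1)$ to $\T^E$. The Jacobian of this map is $l\cdot\nu$, so $\int h\,dx=\mu(S)$. We check that (A) applies to $h$.

\emph{The function $h$ is bounded.} Counting zeros edge by edge gives $|\phi_n-k_nL/\pi|\leq E$ for generic $n$, where $L=\sum l_e$. Lemma~\ref{lem:index} then gives $n=k_nL/\pi+O(1)$. So $h$ is bounded on the dense set $\{kl:k>0\}$. Transversal intersections survive small changes of $x$, so the same bound holds everywhere.

\emph{The function $h$ is continuous almost everywhere.} The definition of $\Sigma$ is a first-order formula in the variables $\cos x_e,\sin x_e$. By (B), $\overline\Sigma\setminus\Sigma$ is a finite union of manifolds of dimension at most $E-2$. Hence, for almost every $x$, the segment $x+[0,1]l$ misses $\overline\Sigma\setminus\Sigma$ and has neither endpoint in $\Sigma$. Such a segment meets the compact set $\overline S$ only in finitely many interior, transversal crossings of $S$. By the implicit function theorem, $h$ is constant near $x$.

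Finally, each $k\in[1,K]$ with $kl\in S$ contributes exactly $1$ to $\int_0^Kh(tl)\,dt$. The only other contributions come from the boundedly many such $k$ in $(0,1)\cup(K,K+1)$. The claim now follows from (A).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{sec:proof1}

On $\Sigma$ the form $R$ is nondegenerate and varies continuously. So each set $\Sigma_s=\{x\in\Sigma:\M[R]=s\}$ is a union of connected components, and $\Sigma_0,\dots,\Sigma_\beta$ partition $\Sigma$. By Lemma~\ref{lem:nonempty}, $\mu(\Sigma)>0$. A generic eigenvalue is simple, so $\genN$ consists of the generic $n$ with $k_n\leq k_N$. A zero eigenvalue, if present, does not affect the limits. Lemmas~\ref{lem:index} and \ref{lem:count}, with $K=k_N$, show that the limits exist and that
\begin{equation}\label{eq:ps}
  p_s=\mu(\Sigma_s)/\mu(\Sigma).
\end{equation}

Now replace every $x_e$ by $-x_e$ and every $f_e(t)$ by $f_e(-t)$. This keeps the values at the ends of the edges and reverses all the derivatives, so it takes solutions to solutions. Thus the inversion $\iota(x)=-x$ maps $\Sigma$ onto itself. It preserves $d\omega$ and $\nu$, and hence $\mu$. By \eqref{eq:R} it turns $R$ into $-R$, so $\iota(\Sigma_s)=\Sigma_{\beta-s}$. Therefore $p_s=p_{\beta-s}$, and the mean surplus is $\sum_s sp_s=\beta/2$. \qed

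\section{Nodal surplus of graphs with disjoint cycles}\label{sec:disjoint}

\subsection{Reflecting one side of a bridge}

Let $b$ be a bridge, and let $U$ and $U'$ be the two components left when it is removed. Every flow is the sum of a flow in $U$ and a flow in $U'$. By \eqref{eq:R}, the cycle form splits accordingly as $R=R_U\oplus R_{U'}$. The map in the next lemma is the one introduced in \cite[Section 4.6]{ABB}.

\begin{lemma}\label{lem:reflect}
There is a $\mu$-preserving involution $\rho_U$ of $\Sigma$ that turns $R_U\oplus R_{U'}$ into $(-R_U)\oplus R_{U'}$.
\end{lemma}

\begin{proof}
Orient $b$ towards $U$. Let $f$ be the admissible solution at $x\in\Sigma$, and write $f_b(t)=A_b\cos(t-\theta)$. The angle $2\theta$ modulo $2\pi$ does not depend on the normalization of $f$, and it is a smooth function on $\Sigma$. Define $\rho_U(x)=\tilde x$ and $\tilde f$ by
\[
  \big(\tilde x_e,\ \tilde f_e(t)\big)=
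  \begin{cases}
    \big(-x_e,\ f_e(-t)\big), & e\subset U,\\
    \big(2\theta-x_b,\ f_b(t)\big), & e=b,\\
    \big(x_e,\ f_e(t)\big), & e\subset U'.
  \end{cases}
\]
The function $f_b$ is even about $\theta$. Hence $\tilde f$ has the same vertex values as $f$, the same derivatives at the vertices of $U'$, and the opposite derivatives at the vertices of $U$. So $\tilde f$ is an admissible solution at $\tilde x$. By \eqref{eq:R} its cycle form is $(-R_U)\oplus R_{U'}$. This form is nondegenerate, so $\tilde x\in\Sigma$ by Lemma~\ref{lem:index}. Repeating the construction returns $x$ and $f$.

By Lemma~\ref{lem:smooth}, the $x_e$ with $e\neq b$ are local coordinates on $\Sigma$, in which
\[
  d\mu=\frac{l\cdot\nu}{\nu_b}\prod_{e\neq b}dx_e
      =\frac{\sum_el_eA_e^2}{A_b^2}\prod_{e\neq b}dx_e .
\]
The map $\rho_U$ only changes the signs of some of these coordinates, and it keeps every amplitude. Hence it preserves $\mu$.
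\end{proof}

\subsection{Proof of Theorem~\ref{thm:binom}}

The unit flows around $C_1,\dots,C_\beta$ form a basis of $Z$ and have disjoint supports. So $R$ is diagonal in this basis, and $\M[R]$ is the number of negative signs among
\[
  \epsilon_i=\sgn\sum_{e\subset C_i}r_e\in\{\pm1\},\qquad i=1,\dots,\beta .
\]
Every flow vanishes on an edge that lies in none of the $C_i$, so such an edge is a bridge.

Fix $i$. As the cycles share no vertices, all edges that touch $C_i$ without lying in it are bridges. Let $U_1,\dots,U_m$ be the subgraphs that these bridges cut off from $C_i$. Each of the other cycles lies in exactly one of them. The inversion $\iota$ of Section~\ref{sec:proof1} reverses all the signs, while $\rho_U$ reverses the signs of the cycles in $U$. Therefore the $\mu$-preserving bijection
\[
  \iota\circ\rho_{U_1}\circ\cdots\circ\rho_{U_m}
\]
reverses $\epsilon_i$ and keeps every other sign.

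Since $i$ was arbitrary, all $2^\beta$ sign patterns occupy subsets of $\Sigma$ of equal measure. Exactly $\binom\beta s$ patterns have $s$ negative signs, and \eqref{eq:ps} gives $p_s=2^{-\beta}\binom\beta s$. \qed

\appendix

\section{An example with touching cycles}\label{sec:example}

The $[1,2,2,1]$ chain has a central vertex $v$, joined to a vertex $w$ by edges $1,2$ and to a vertex $w'$ by edges $3,4$. Pendant edges $0$ and $5$ are attached at $w$ and $w'$ respectively, and all conditions are Neumann. The two cycles share the vertex $v$, so Theorem~\ref{thm:binom} does not apply. The distribution was nevertheless found numerically to be binomial in \cite[Appendix D.3]{ABB}. We show that this is exact.

\begin{proposition}
For the $[1,2,2,1]$ chain with rationally independent lengths, $(p_0,p_1,p_2)=(\frac14,\frac12,\frac14)$.
\end{proposition}

\begin{proof}
The form $R$ is still diagonal. Let $\epsilon$ and $\epsilon'$ be the signs of the cycles through $w$ and $w'$. Since $p_0=p_2$, we need only show that $\int\epsilon\epsilon'\,d\mu=0$. Write $\mu=\sum_el_e\mu_e$, where $d\mu_e=\nu_e\,d\omega$ is Lebesgue measure in the five coordinates other than $x_e$. By the symmetries of the underlying graph, it suffices to show that $\int\epsilon\epsilon'\,d\mu_e=0$ for $e=0$ and $e=1$.

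Put $a=\cot x_1+\cot x_2$ and $c=\csc x_1+\csc x_2$, and define $a',c'$ in the same way from $x_3,x_4$. The measures $\mu_e$ all have the same null sets. So we may restrict to the set $\Omega$ where $\sin x_1,\dots,\sin x_4$, $\cos x_0$, $\cos x_5$, $c$, $c'$ and $a'-\tan x_5$ are nonzero.

The condition at $w'$ reads $(a'-\tan x_5)f(w')=c'f(v)$, so $\epsilon'$ depends only on $x_3,x_4,x_5$. With $m=a'-c'^2/(a'-\tan x_5)$, the conditions at $w$ and $v$ become
\[
  B\begin{pmatrix}f(w)\\ f(v)\end{pmatrix}=0,\qquad
  B=\begin{pmatrix}a-\tan x_0&-c\\-c&a+m\end{pmatrix}.
\]
Within $\Omega$, the set $\Sigma$ is thus given by $\det B=0$. On it,
\[
  \epsilon=\sgn\frac{\sin x_1+\sin x_2}{f(v)f(w)}=\sgn\big((a+m)\sin x_1\sin x_2\big).
\]

\emph{The case $e=0$.} For almost every $(x_1,\dots,x_5)$, the equation $\det B=0$ has exactly two roots $x_0$, and $\epsilon\epsilon'$ is the same at both. The translation $x_1\mapsto x_1+\pi$ reverses $\epsilon$ and keeps $\epsilon'$, so the integral vanishes.

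\emph{The case $e=1$.} With the other coordinates fixed, $F(x_1)=\sin x_1\det B$ extends to a trigonometric polynomial. The values of $x_1$ excluded from $\Omega$ are finitely many and depend only on $x_2$. At each of them $F$ is affine in $\tan x_0$, with slope $-\cos x_1-(\cot x_2+m)\sin x_1$, which is nonzero for almost every $(x_3,x_4,x_5)$. So for almost every choice of the other coordinates, all zeros of $F$ lie in $\Omega$.

At such a zero, $B$ has eigenvalues $0$ and $\tr B$. The trace has the sign of $a+m$, since the diagonal entries have product $c^2>0$. The vanishing eigenvalue has negative derivative in $x_1$, by the computation \eqref{eq:deriv}. Hence $\sgn F'=-\epsilon\,\sgn(\sin x_2)$. The zeros of $F$ are therefore simple, and the signs of $F'$ at them alternate around the circle. So the values of $\epsilon$ at these zeros add up to zero, while $\epsilon'$ is constant. The integral vanishes again.
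\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} L.~Alon, \emph{Quantum graphs -- Generic eigenfunctions and their nodal count and Neumann count statistics}, Ph.D. thesis, Technion, 2020, arXiv:2010.03004.

\bibitem{ABB} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. \textbf{362} (2018), 909--948, arXiv:1709.10413.

\bibitem{AG} L.~Alon and M.~Goresky, \emph{Nodal count for a random signing of a graph with disjoint cycles}, J. Spectr. Theory \textbf{15} (2025), 1337--1365.

\bibitem{Band} R.~Band, \emph{The nodal count $\{0,1,2,3,\dots\}$ implies the graph is a tree}, Philos. Trans. R. Soc. A \textbf{372} (2014), 20120504.

\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. \textbf{101} (2000), 283--319.

\bibitem{BBG} G.~Berkolaiko, J.~C.~Bronski and M.~Goresky, \emph{Cycle intersection form and oscillation of graph eigenfunctions}, arXiv:2507.22200.

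\bibitem{BL} G.~Berkolaiko and W.~Liu, \emph{Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph}, J. Math. Anal. Appl. \textbf{445} (2017), 803--818.

\bibitem{BWey} G.~Berkolaiko and T.~Weyand, \emph{Stability of eigenvalues of quantum graphs with respect to magnetic perturbation and the nodal count of the eigenfunctions}, Philos. Trans. R. Soc. A \textbf{372} (2014), 20120522.

\bibitem{BWin} G.~Berkolaiko and B.~Winn, \emph{Relationship between scattering matrix and spectrum of quantum graphs}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6261--6277.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BDF} J.~C.~Bronski, L.~DeVille and T.~Ferguson, \emph{Graph homology and stability of coupled oscillator networks}, SIAM J. Appl. Math. \textbf{76} (2016), 1126--1151.

\bibitem{CdV13} Y.~Colin de Verdi\`ere, \emph{Magnetic interpretation of the nodal defect on graphs}, Anal. PDE \textbf{6} (2013), 1235--1242.

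\bibitem{CdV15} Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the Gau{\ss} map of the determinant manifold}, Ann. Henri Poincar\'e \textbf{16} (2015), 347--364.

\bibitem{Fie} M.~Fiedler, \emph{Eigenvectors of acyclic matrices}, Czechoslovak Math. J. \textbf{25} (1975), 607--618.

\bibitem{GSW} S.~Gnutzmann, U.~Smilansky and J.~Weber, \emph{Nodal counting on quantum graphs}, Waves Random Media \textbf{14} (2004), S61--S73.

\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
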